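# Arithmetic thresholds for real spectra and scale-free localization in nonreciprocal quasiperiodic rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scale-free localization in a quasiperiodic ring is expected to end at a single potential strength, where the eigenstates localize and the spectrum turns real. We examine this transition for every irrational frequency in the nonreciprocal Aubry-André ring with a tunable boundary bond, including its unidirectional limit. We prove that the phase-averaged fraction of nonreal eigenvalues has a sharp threshold. It is set by the harmonic mean of the Hermitian inverse localization length and the exponent β that measures rational approximation of the frequency. For unidirectional hopping we also find the thresholds above which every eigenvalue is real. On the weak-potential side we locate the breakdown of scale-free localization and obtain its length, which differs at leading order from the known formula even at the golden mean.

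***Introduction.*** Nonreciprocal hopping makes a lattice very sensitive to its boundary [1,2]. An open chain shows the skin effect, while a ring with one modified bond supports scale-free localization (SFL), with a localization length proportional to the system size [3–5]. A quasiperiodic potential adds Anderson localization (AL) to this competition [6,7].

Zhang, Su and Chen [8] studied a unidirectional ring of $L$ sites with boundary hopping $\eta$ and a golden-mean potential of strength $\lambda$. They found SFL with length $L/|\ln\eta|$ for $\lambda<\eta^{1/L}$, and AL with a real spectrum for larger $\lambda$. Their derivation replaces a sum over sites by an integral. Saito *et al.* [9] explored the ring with hopping in both directions numerically. Energy-dependent SFL lengths have since been found in lattices without a quasiperiodic potential [10].

On the rigorous side, the Lyapunov exponent (LE) determines the limiting eigenvalue distribution [11] and the spectrum of the infinite lattice [12]. These results do not decide whether eigenvalues of a finite ring are real or merely close to the real axis. Goldsheid and Sodin [13] proved that for independent random potentials they are real wherever the Hermitian LE exceeds the nonreciprocity. They singled out almost-periodic potentials for further study.

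In this work we show that the LE criterion can fail for the Aubry-André ring, and we find the criterion that replaces it. When the frequency has exponentially good rational approximations, the single transition of Ref. [8] splits into three. For all other frequencies we prove that the three coincide. Complete proofs are given in the Supplemental Material.

***Model and method.*** We consider

$$H=\sum_{j=1}^{L-1}\big(|j+1\rangle\langle j|+\tau|j\rangle\langle j+1|\big)+\eta\big(|1\rangle\langle L|+\tau|L\rangle\langle 1|\big)+\sum_{j=1}^LV_j|j\rangle\langle j|, \tag{1}$$

where $V_j=2\lambda\cos2\pi x_j$, $x_j=\theta+j\alpha$, and $\alpha$ is irrational. The parameters $\lambda>0$, $\eta>0$ and $0\le\tau<1$ are fixed as $L\to\infty$. Reference [8] treats $\tau=\theta=0$, and $\eta=1$ is the periodic boundary condition. We write $a=\sqrt\tau=e^{-g}$.

Let $q_n$ be the continued-fraction denominators of $\alpha$, and let $\|x\|$ be the distance from $x$ to the integers. Define

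$$\beta=\limsup_{n\to\infty}\frac{\ln q_{n+1}}{q_n}.$$

It vanishes for the golden mean and for almost every $\alpha$. Each value in $(0,\infty]$ occurs on a dense set of frequencies.

Let $D(i,k)$ be the determinant of $E-H$ for the open chain on the sites strictly between $i$ and $k$, with $D(i,i+1)=1$ and $D(i,i)=0$. Expanding $\det(E-H)$ gives the boundary equation

$$Q(E):=D(0,L+1)-\eta^2\tau D(1,L)=\eta_L,\qquad \eta_L=\eta(1+\tau^L). \tag{2}$$

The bulk equation $(E-V_j)u_j=u_{j-1}+\tau u_{j+1}$ gives

$$u_j=\frac{D(j,k)\,u_i+\tau^{k-j}D(i,j)\,u_k}{D(i,k)},\qquad i\le j\le k. \tag{3}$$

On an arc containing the boundary bond, Eq. (3) holds with arc determinants and a factor $\eta$ in the term that crosses the bond.

Let $\Sigma$ and $\mathcal N$ be the spectrum and integrated density of states of the infinite Hermitian chain with hopping $a$. The LE is

$$\gamma(E)=\int\ln|E-x|\,d\mathcal N(x).$$

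It equals $\ln\max(\lambda,a)$ on $\Sigma$ for every irrational $\alpha$ [14]. The LE criterion therefore predicts one transition, at $\lambda=1$.

***Real spectrum and localization.*** For $\lambda>1$ the Hermitian chain has inverse localization length $\ell=\ln(\lambda/a)$, which is infinite for $\tau=0$. Put

$$\Lambda=\frac{2}{\beta^{-1}+\ell^{-1}}. \tag{4}$$

Let $\nu_L$ be the fraction of nonreal eigenvalues of $H$, averaged over $\theta$. Our main result is the following.

**Theorem 1.** *Let $\lambda>1$.*

*(a) If $\ln\lambda>\Lambda$, then $\nu_L\to0$. Moreover, for every $\epsilon>0$, all but a vanishing average fraction of the eigenstates satisfy*

$$|u_j|\le e^{\epsilon L}\,e^{-(\ln\lambda-\beta)\operatorname{dist}(j,\mathcal C)}\max_i|u_i|. \tag{5}$$

*Distance is measured around the ring. The set $\mathcal C$ depends on the state and has at most three sites, and only one if $\beta=0$.*

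*(b) If $\ln\lambda<\Lambda$, then $\limsup_L\nu_L>0$.*

Since $\ell>\ln\lambda$, the hypothesis of (a) forces $\ell>\beta$ and hence $\ln\lambda>\Lambda\ge\beta$. Solving $\ln\lambda=\Lambda$ gives the transition point

$$\ln\lambda_r=\tfrac12\Big(\beta-g+\sqrt{\beta^2+6\beta g+g^2}\Big). \tag{6}$$

It is independent of $\eta$. As $g\to0$, $\lambda_r$ tends to $e^\beta$, the localization threshold of the Hermitian almost Mathieu operator [15]. In the unidirectional limit it equals $e^{2\beta}$.

The harmonic mean has a simple origin. Take a denominator $q$ with $\|q\alpha\|\approx e^{-\beta q}$ and a ring of size $L=q+2d$. Two levels centered at distance $d$ from the two ends are detuned by $e^{-\beta q}$. The boundary shifts them by $e^{-2\ell d}$. By Eq. (2), they can leave the real axis when their splitting is below $\lambda^{-L/2}$. The most favorable size has $2\ell d=\beta q$, which gives Eq. (4). The proof must also show that larger clusters and accidental cancellations do not raise this threshold.

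For unidirectional hopping we can control every eigenvalue at a fixed phase. Call $\theta$ *nonresonant* if for each $\epsilon>0$ there is $c>0$ with $\|2\theta+n\alpha\|\ge ce^{-\epsilon n}$ for all $n\ge1$. Almost every $\theta$ is nonresonant.

**Theorem 2.** *Let $\tau=0$ and $\lambda>1$. Put $\Lambda_*=2\beta$ for nonresonant $\theta$, and $\Lambda_*=4\beta$ for $\theta=0$.*

*(a) If $\ln\lambda>\Lambda_*$, all eigenvalues are real for all large $L$. If also $\beta=0$, every eigenstate satisfies Eq. (5).*

*(b) If $\ln\lambda<\Lambda_*$, nonreal eigenvalues occur for infinitely many $L$.*

***SFL and its breakdown.*** Now let $\lambda<1$. Fix a compact set $\mathcal K\subset\mathbb C$ disjoint from $[-R,R]$, where $R=2\lambda+2a\max(1,\eta)$. The eigenvalues in $\mathcal K$ approach the curve $\Gamma=\{\gamma=0\}$. Enlarging $\mathcal K$ captures a fraction of them arbitrarily close to one, and all of them when $\tau=0$ (Sec. S5).

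For $E\in\mathcal K$ define the continued fraction

$$M(x)=E-2\lambda\cos2\pi x-\frac{\tau}{M(x+\alpha)}$$

and the boundary factor

$$B=\frac{1-\tau/[M(-x_L)M(x_{L+1})]}{1-\eta^2\tau/[M(-x_L)M(x_1)]}.$$

**Theorem 3.** *The following holds for every $\theta$.*

*(a) Let $\lambda<e^{-\beta}$. For $E$ near $\Gamma\cap\mathcal K$, the equation $\Phi(x)-\Phi(x-\alpha)=\ln|M(x)|-\gamma$ has a continuous solution, bounded uniformly in $E$. Every eigenstate with energy in $\mathcal K$ satisfies*

$$|u_j|\propto e^{-\gamma j-\Phi(x_j)}\big[1+O(e^{-c(L-j)})\big], \tag{7}$$

$$L\gamma=\ln\eta+\Phi(x_0)-\Phi(x_L)+\ln|B|+O(e^{-cL}). \tag{8}$$

*The right side of Eq. (8) is bounded.*

*(b) Let $e^{-\beta}<\lambda<1$. Along a sequence of sizes, all but $o(L)$ eigenstates satisfy*

$$\ln|u_j|=\mathrm{const}+A\big[\sin2\pi(j/L+y)+o(1)\big],\qquad |A|\ge L^c, \tag{9}$$

*for some $c>0$ and $y=y(\theta,L)$. On the last $O(1)$ sites, Eq. (9) is asserted only as an upper bound.*

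Case (a) is SFL with length $1/|\gamma|$. In case (b) the states collapse onto $o(L)$ sites, although their LE tends to zero.

For $\tau=0$, Eq. (8) is explicit. Write $E=z+\lambda^2/z$ with $z=e^{\gamma+i\varphi}$. Then $M=z(1-\lambda e^{2\pi ix}/z)(1-\lambda e^{-2\pi ix}/z)$. Expanding the logarithm of Eq. (2) gives exactly

$$L\gamma=\ln\eta+2\sum_{k\ge1}\frac{\lambda^ke^{-k\gamma}\cos k\varphi}{k}\,\frac{\sin\pi kL\alpha}{\sin\pi k\alpha}\,\cos\pi k[2\theta+(L+1)\alpha]. \tag{10}$$

The first term is the result of Ref. [8]. At the golden mean the sum tends to zero along Fibonacci sizes, but at general sizes it is of order one. To leading order it has zero mean in $\varphi$. Thus left and right SFL coexist even under the periodic boundary condition.

***Summary and discussion.*** The ring has four regimes.

| Potential strength | Behavior at large $L$ |
|---|---|
| $\lambda<e^{-\beta}$ | Complex spectrum and SFL, with length given by Eq. (8) |
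| $e^{-\beta}<\lambda<1$ | Complex spectrum; states collapse along a sequence of sizes |
| $1<\lambda<\lambda_r$ | A positive fraction of nonreal eigenvalues along a sequence of sizes |
| $\lambda>\lambda_r$ | Almost all eigenvalues real and almost all states localized |

For $\beta=0$ the middle regimes are absent. This proves the limiting transition point of Refs. [6–9]. For $\beta>0$, the third regime shows that the Goldsheid–Sodin theorem does not extend to all almost-periodic potentials. The imaginary parts constructed there are exponentially small, so the limiting spectrum [11,12] does not detect them.

We have not treated the threshold values themselves. For $\tau>0$, Theorem 1(a) allows $o(L)$ nonreal eigenvalues on average, and we do not decide whether any occur.

## Supplemental Material

Throughout, $p/q$ is a convergent of $\alpha$, $q'$ is the next denominator, and $\delta=\|q\alpha\|$. We use the standard facts

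- $1/(q+q')<\delta<1/q'$;
- $\|n\alpha\|\ge\delta$ for $0<n<q'$;
- $\|n\alpha\|>1/(2q)$ for $0<n<q$.

### S1. Preliminary estimates

For each $\epsilon>0$ there are $C,r>0$ such that

$$|D(i,k)|\le C\,[e^{\epsilon}\max(\lambda,a)]^{k-i} \tag{S1}$$

whenever $\operatorname{dist}(E,\Sigma)\le r$. This holds for all phases, even if each $V_j$ is changed by a complex number of modulus at most $r$.

Indeed, the LE bounds the growth of transfer matrices uniformly in the phase [16]. The bound at one large block length survives small perturbations. Compactness of $\Sigma$ and submultiplicativity then give Eq. (S1). For $\tau=0$, apply unique ergodicity to the truncated logarithm instead. The bound extends to $Q$ and to arcs through the boundary bond, by expanding in that bond.

For frequency $p/q$, the Chambers formula [17] reads

$$P(E,\theta):=D(0,q+1)-\tau D(1,q)=P_0(E)-2\lambda^q\cos2\pi q\theta. \tag{S2}$$

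We also need a variant of the sine-product estimates of Ref. [18].

**Lemma 1.** *Let $n$ run over $N$ consecutive integers, with $q\le N<q'$. Call $n$ close if $\|y+n\alpha\|<1/(4q)$. There are at most $1+N/q$ close integers. Uniformly in $y$, the terms of $\sum_n\ln|2\sin\pi(y+n\alpha)|$ obey two bounds:*

1. *The terms that are not close sum to at least $-o(N)$.*
2. *The close terms other than the smallest sum to at least $-(N/q)\ln(q'/N)-o(N)$.*

*Proof.* In a block of at most $q$ consecutive integers the points $y+n\alpha$ are $1/(2q)$-separated. So at most one is close, and the $t$th nearest of the others has norm at least $t/(8q)$.

Replace each norm by its maximum with a small fixed $r$. This raises the first sum by at most $8qr$ per block. The truncated function is continuous and has nonnegative integral. Unique ergodicity, followed by $r\to0$, gives the first bound.

The close points are $\delta$-separated. Hence the $k\le N/q$ terms after the smallest sum to at least $\ln(k!\,\delta^k)\ge k\ln(k\delta/e)$. This decreases in $k$, and setting $k=N/q$ gives the second bound. ∎

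To prove Theorem 1(a), choose $q\le L<q'$. By passing to subsequences, it suffices to treat two cases: $q^{-1}\ln(q'/L)$ tends to zero, or it stays above a positive constant. Only the first occurs when $\beta=0$.

### S2. Nonresonant sizes

Assume $\ln(q'/L)=o(q)$. The polynomial $Q$ is the characteristic polynomial of the Hermitian ring with bulk hopping $a$ and boundary hopping $\pm i\eta a$. Its zeros $\mu_1,\dots,\mu_L$ are therefore real.

We apply Herman's subharmonicity argument [19] to the discriminant $\prod_iQ'(\mu_i)$, a Laurent polynomial in $z=e^{2\pi i\theta}$. As $z\to\infty$, the zeros of $Q$ are asymptotic to $\lambda ze^{2\pi ij\alpha}$. This determines the leading coefficient. Jensen's formula and Lemma 1 give

$$\int_0^1\sum_i\ln|Q'(\mu_i)|\,d\theta\ge\sum_{i\ne j}\ln|2\lambda\sin\pi(i-j)\alpha|\ge L^2\ln\lambda-o(L^2). \tag{S3}$$

The ring is a direct summand of a bounded-rank perturbation of the infinite chain. So only $O(1)$ zeros lie farther than $r/2$ from $\Sigma$, and at those zeros $\ln|Q'|\le CL$. At all other zeros, Eq. (S1) and Cauchy's estimate give $|Q'|\le C\lambda^Le^{\epsilon L}$.

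Since $\epsilon$ is arbitrary, Eq. (S3) shows that $L^{-1}\ln|Q'(\mu_i)|\to\ln\lambda$ in mean over $i$ and $\theta$. Fix a small $\epsilon$. All but a vanishing average fraction of the zeros $\mu$ then satisfy

$$|Q'(\mu)|\ge\lambda^Le^{-\epsilon L},\qquad |Q''|\le\lambda^Le^{\epsilon L}\ \text{ in a fixed neighborhood of }\mu. \tag{S4}$$

On $|E-\mu|\le e^{-2\epsilon L}/2$ we get $|Q'|\ge\lambda^Le^{-\epsilon L}/2$. Thus $Q$ is monotone there and reaches $\pm\lambda^Le^{-3\epsilon L}/4$, so Eq. (2) has a real solution $E$. Monotonicity also makes the intervals of different zeros disjoint.

Finally, $Q'(E)$ is the sum of the determinants of the $L$ arcs obtained by deleting one site. For some deleted site $i$, this determinant is at least $\lambda^Le^{-\epsilon L}/(2L)$ in modulus. Equations (3) and (S1) on that arc give

$$|u_j|\le e^{3\epsilon L}\lambda^{-\operatorname{dist}(j,i)}|u_i|.$$

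This proves Theorem 1(a) for nonresonant sizes.

### S3. Resonant sizes

Assume $\ln(q'/L)\ge cq$. We use the following notation, with all estimates uniform over the phases, levels and shifts retained below:

- $A\lesssim A'$ means $|A|\le e^{o(q)}|A'|$;
- $A\asymp A'$ means $A\lesssim A'\lesssim A$;
- $A\ll A'$ means that $|A/A'|$ is exponentially small in $q$.

On $[-q,L+q]$ the potential differs from its periodic approximant, with the same $\theta$, by $O(L\delta/q)\ll1$. Steps 1–3 use only $\lambda>1$.

**Step 1: centers.** Discard the phases with $|\sin2\pi q\theta|<1/q$, a set of measure $o(1)$.

The zeros $E_1,\dots,E_q$ of $P$ are the eigenvalues of a Hermitian Bloch matrix. They can be labeled analytically in $\theta$, with $|\partial_\theta E_s|\le4\pi\lambda$. Cutting off a Bloch wave smoothly over a few periods shows that $\operatorname{dist}(E_s,\Sigma)\to0$. Differentiating Eq. (S2) gives

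$$|P_0'(E_s)|\ge q\lambda^{q-1}|\sin2\pi q\theta|\ge\lambda^{q-1}.$$

Since $P_0'=\sum_{i=1}^qD(i,i+q)$ for the periodic potential, some residue $i$ modulo $q$ has $D(i,i+q)\asymp\lambda^q$ at $E_s$. Choose one, and call the sites in this class the *centers* of $E_s$.

Let $i_1<\dots<i_m$ be the centers in $[1,L]$, and put

$$i_0=i_1-q,\quad i_{m+1}=i_m+q,\quad d_1=i_1-1,\quad d_2=L-i_m,\quad W=m\delta.$$

Then $L=(m-1)q+d_1+d_2+1$ and $W\ll1$.

The shift $\theta\to\theta+kp/q$ preserves $E_s$ and slides the ring along the periodic potential and its centers. We may therefore average over $k$ modulo $q$ as well as over $\theta$. Under this average each $d_i$ is uniform on $\{0,\dots,q-1\}$, and $m\le2L/q$ has mean $L/q$.

By Eq. (S1) and Cauchy's estimate, moving $E$ and the potential by $\rho\le1/q$ changes $D(i,k)/\lambda^{k-i}$ by $\lesssim\rho$ whenever $k-i\le q$. We choose $\rho\asymp1$ so small that the finitely many two-sided estimates established at $E_s$ persist, with relative error $o(1)$. They then hold for the true potential throughout $|E-E_s|\le\rho$. We work in this disc.

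**Step 2: the ladder.** Put $D_t=D(i_t,i_{t+1})\asymp\lambda^q$ and

$$F_t=E-V_{i_t}-\tau\frac{D(i_t+1,i_{t+1})}{D_t}-\tau\frac{D(i_{t-1},i_t-1)}{D_{t-1}},\qquad b_t=\frac{a^q}{D_t}\asymp e^{-\ell q}.$$

All the $F_t$ are values $F(E,x_{i_t})$ of one analytic function. For the periodic potential this function is $P/D_t$. By Step 1 and Eq. (S2), it vanishes at $E_s$ and both its partial derivatives there are $\asymp1$.

For the true frequency, $F$ changes by $\lesssim\delta$. Its partial derivatives stay constant, up to factors $1+o(1)$, within distance $\rho$. Modulo one, the $x_{i_t}$ form an arithmetic progression of step $\pm\delta$, within $O(W)$ of their periodic value. Hence

$$F_t=\kappa(E-e_t)[1+o(1)],\qquad e_t-e_{t'}=(t-t')\Delta[1+o(1)], \tag{S5}$$

with real $e_t$, real $\kappa\asymp1$, $\Delta\asymp\delta$ and $e_t-E_s\lesssim W$.

The same argument shows that $P$ has only one zero in the disc. Distinct $E_s$ are thus more than $\rho$ apart.

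**Step 3: the boundary bond.** Let $\tau>0$, and consider the Hermitian recurrence $a(\psi_{j+1}+\psi_{j-1})=(E-V_j)\psi_j$. Let $T$ map $(\psi_1,\psi_0)^T$ to $(\psi_{L+1},\psi_L)^T$. Then

$$Q=a^L\operatorname{tr}(JT),\qquad J=\operatorname{diag}(1,\eta^2).$$

Between $i_t$ and $i_{t+1}$, every solution equals $\psi_{i_t}\chi+\psi_{i_{t+1}}\phi$, where

$$\chi_j=a^{j-i_t}D(j,i_{t+1})/D_t,\qquad \phi_j=a^{i_{t+1}-j}D(i_t,j)/D_t.$$

At the centers the recurrence becomes $F_t\psi_{i_t}=b_{t-1}\psi_{i_{t-1}}+b_t\psi_{i_{t+1}}$.

Put $X_j=(\chi_{j+1},\chi_j)^T$ and $Y_j=(\phi_{j+1},\phi_j)^T$, using $t=0$ for $j=0$ and $t=m$ for $j=L$. Then

$$Y_0\asymp e^{-\ell d_1},\quad X_0\asymp e^{-\ell(q-d_1)},\quad X_L\asymp e^{-\ell d_2},\quad Y_L\asymp e^{-\ell(q-d_2)}. \tag{S6}$$

The upper bounds follow from Eq. (S1). The lower bounds then follow from the Wronskian $\det(Y_j,X_j)=b_t/a$.

Let $S_{k,n}$ be the tridiagonal determinant with diagonal $F_k,\dots,F_n$ and off-diagonal entries $-b_t$. Set $S_{k,k-1}=1$ and $S_{k,k-2}=0$. Solving the recurrence at the centers gives

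$$TY_0=\frac{S_{1,m}Y_L+b_mS_{1,m-1}X_L}{b_1\cdots b_m},\qquad TX_0=-b_0\frac{S_{2,m}Y_L+b_mS_{2,m-1}X_L}{b_1\cdots b_m}.$$

Write $[U,U']=\det(JU,U')$. Taking the trace in the basis $Y_0,X_0$ yields the exact identity

$$Q=\Pi\,\big(S_{1,m}+\sigma_1S_{2,m}+\sigma_2S_{1,m-1}+\sigma_{12}S_{2,m-1}\big), \tag{S7}$$

where

$$\Pi=\frac{a^{L+1}[Y_L,X_0]}{b_0\cdots b_m},\quad \sigma_1=b_0\frac{[Y_L,Y_0]}{[Y_L,X_0]},\quad \sigma_2=b_m\frac{[X_L,X_0]}{[Y_L,X_0]},\quad \sigma_{12}=b_0b_m\frac{[X_L,Y_0]}{[Y_L,X_0]}.$$

Substituting $\phi$ and $\chi$ shows that $\Pi=D_*D_1\cdots D_{m-1}$. Here $D_*$ is the determinant of the arc between $i_m$ and $i_1$ through the boundary bond.

The next lemma excludes cancellations in the four brackets.

**Lemma 2.** *Exclude the case where $\eta=1$ and $q$ divides $L$. Let $\psi,\psi'$ be nonzero solutions of the periodic recurrence at $E_s$, and put $\Psi_k=(\psi_{k+1},\psi_k)^T$, and likewise $\Psi'_k$. Among any $q$ consecutive integers $k$, only $o(q)$ satisfy*

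$$|[\Psi'_{k+L},\Psi_k]|<e^{-\sqrt q}\,|\Psi'_{k+L}|\,|\Psi_k|.$$

*Proof.* Call such $k$ bad, and fix $N$. Suppose $k-n'$, $k$ and $k+n$ are all bad, with $1\le n,n'\le N$.

Let $T_n$ and $T_n'$ be the $n$-step transfer matrices starting at $k$ and $k+L$. Define the quadratic form $G_n(v)=\det(JT_n'v,T_nJv)$. Both $G_n$ and $G_{-n'}$ are $O_N(e^{-\sqrt q})$ at the unit vector along $\Psi'_{k+L}$. Their resultant is therefore $O_N(e^{-\sqrt q})$.

Put $y_j=(E_s-V_{k+j})/a$ and $y_j'=(E_s-V_{k+L+j})/a$. These are Laurent polynomials in $z=e^{2\pi i(\theta+kp/q)}$, with coefficients independent of $k$. The terms of highest degree in $G_n$ and $G_{-n'}$ are those of

$$(y_n'-\eta^2y_n)\prod_{j=1}^{n-1}y_jy_j'\;v_1^2\qquad\text{and}\qquad \eta^2(y_{1-n'}-\eta^2y'_{1-n'})\prod_{j=2-n'}^{0}y_jy_j'\;v_2^2 .$$

The resultant of $Av_1^2$ and $A'v_2^2$ is $A^2A'^2$. Our resultant is thus a Laurent polynomial of degree $O(N)$, whose leading coefficient has modulus at least

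$$c_N|e^{2\pi iLp/q}-\eta^2|^4\ge c_N'q^{-4}.$$

So $z$ lies within $e^{-c_N''\sqrt q}$ of one of its zeros. The $q$ possible values of $z$ are $1/q$-separated. Summing over $n$ and $n'$, only $O(N^3)$ such $k$ exist.

Every other bad $k$ has no bad neighbor within distance $N$ on one side. There are at most $2q/N+2$ of those. Let $q\to\infty$ and then $N\to\infty$. ∎

As the ring slides through one period, its left end stays between one pair of centers and its right end visits at most two such cells. Apply Lemma 2 to the resulting pairs of solutions, at most eight in all. With $s_i=e^{-2\ell d_i}$, Eq. (S6) gives, for all but $o(q)$ shifts,

$$D_*\asymp\lambda^{d_1+d_2},\qquad|\Pi|=\lambda^Le^{o(L)},\qquad\sigma_i\asymp s_i,\qquad\sigma_{12}\asymp s_1s_2. \tag{S8}$$

Two simpler cases remain.

*Case I: $\tau=0$.* Here $Q=\Pi F_1\cdots F_m$. The arc determinant $D_*$ has two factors. Each is $D_0$ or $D_m$ divided by a product bounded by Eq. (S1). So the first two relations in Eq. (S8) hold.

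*Case II: $\tau>0$, $\eta=1$ and $q\mid L$.* The cells at the two ends differ in phase by $W$. Hence $Y_L-Y_0\lesssim WY_0$ and $X_L-X_0\lesssim WX_0$. The first two relations again hold, while $\sigma_i\lesssim Ws_i$ and $\sigma_{12}\lesssim e^{-2\ell q}$.

**Step 4: real eigenvalues.** Assume $\ln\lambda>\Lambda$. Then $\ell>\beta$, so $b_t\ll\delta$.

For $\tau>0$, also discard the shifts that violate any of

$$s_i\le e^{-2\epsilon q},\qquad|\ln(s_i/W)|\ge2\epsilon q,\qquad|\ln(s_1/s_2)|\ge2\epsilon q.$$

Since $d_1$ and $d_2$ move in opposite directions under the shift, this removes a fraction $O(\epsilon)$.

If $m=1$, then $Q=\Pi(F_1+\sigma_1+\sigma_2)$. Rouché's theorem gives exactly one solution of Eq. (2) in $|E-E_s|<\rho/3$. It is real, because nonreal solutions come in conjugate pairs.

For $m\ge2$, first set aside Cases I and II. We use two kinds of circles:

- small circles $|E-e_t|=|\Delta|/3$, for $m/q\le t\le m+1-m/q$;
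- large circles $|E-E_s|=s_ie^{\pm\epsilon q}$, for each $i$ with $s_i>W$.

On all of them every $F_t\gtrsim\delta\gg b_t$. By the three-term recurrence, extending $S$ by one row at either end multiplies it by $F_t[1+o(1)]$. Therefore

$$Q=\Pi\,S_{2,m-1}\big(F_1F_m+\sigma_1F_m+\sigma_2F_1+\sigma_{12}\big), \tag{S9}$$

with a factor $1+o(1)$ in each term. Also, $S_{2,m-1}$ has the winding number of $F_2\cdots F_{m-1}$, and the same modulus up to $e^{o(L)}$.

On small circles $F_1\asymp F_m\asymp W$. On large circles both are $\asymp$ the radius. By the choice of shifts, exactly one term of Eq. (S9) dominates on each circle. Consequently

$$|Q|\ge\lambda^Le^{-o(L)}\,\delta^{m-2}\max(\delta,s_1)\max(\delta,s_2). \tag{S10}$$

Now $\delta\gtrsim e^{-\beta q}$ and $\beta\le\Lambda$. Bounding a minimum by a weighted mean gives

$$\min(\beta q,2\ell d)\le\frac{\ell\cdot\beta q+\beta\cdot2\ell d}{\ell+\beta}=\Lambda\Big(\frac q2+d\Big).$$

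Hence $|Q|\ge e^{(\ln\lambda-\Lambda)L-o(L)}>\eta_L$. By Rouché's theorem, the winding number of the dominant term counts the eigenvalues inside each circle.

Each small circle contains exactly one eigenvalue, except for $t=1$ when $s_1>W$ and $t=m$ when $s_2>W$. For each $s_i>W$, the annulus between the two corresponding large circles contains exactly one. These regions are disjoint and symmetric under conjugation. We obtain at least $m(1-2/q)$ real eigenvalues.

In Cases I and II the term $F_1F_m$ dominates on the small circles, and $|Q|\ge\lambda^L\delta^me^{-o(L)}$. We have $mq\le2L$ and $\Lambda=2\beta$ in Case I, and $mq=L$ in Case II. The same count follows.

Summing over $s$ and averaging gives at least $L[1-O(\epsilon)-o(1)]$ real eigenvalues. Thus $\nu_L\to0$.

**Step 5: localization.** For each eigenvalue just found, at most one index $t_0$ has $|E-e_{t_0}|<|\Delta|/3$. For $1<t<m$, Eq. (3) gives

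$$F_tu_{i_t}=u_{i_{t-1}}/D_{t-1}+\tau^qu_{i_{t+1}}/D_t.$$

For $t\notin\{1,m,t_0\}$ this implies

$$|u_{i_t}|\lesssim e^{-(\ln\lambda-\beta)q}\max(|u_{i_{t-1}}|,|u_{i_{t+1}}|).$$

Iteration proves Eq. (5) at the centers, with $\mathcal C=\{i_1,i_m,i_{t_0}\}$. Equations (3), (S1) and (S8) extend it to the sites between them. This completes the proof of Theorem 1(a).

**Step 6: sharpness.** Let $0<\ln\lambda<\Lambda$. There are $b<\beta$ and $y\in(0,1)$ with

$$(1+y)\ln\lambda<2\min(b,\ell y). \tag{S11}$$

For finite $\ell$, take $y=\beta/\ell$ if $\beta<\ell$, and $y$ close to one otherwise. For $\ell=\infty$, take $y$ small.

Choose denominators with $\delta\le e^{-bq}$ and odd sizes $L=(1+y)q+O(1)$. Keep the shifts of Step 3 with $|d_1-yq/2|\le\epsilon q$. They form a fraction $2\epsilon-o(1)$ and have $m=2$.

For small $\epsilon$, Eq. (S11) gives $\delta,s_1,s_2,b_1\ll\lambda^{-L/2}$. Equations (S5) and (S7) then give

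$$Q=C(E-E_s)^2[1+o(1)]\qquad\text{for }E-E_s\asymp\lambda^{-L/2},$$

with a real constant $C\asymp\lambda^L$. By Rouché's theorem, there are two eigenvalues

$$E_s\pm\sqrt{\eta/C}\,[1+o(1)].$$

They are nonreal if $C<0$.

For odd $L$, the change $\theta\to\theta+1/2$ sends $Q(E)$ to $-Q(-E)$, and so reverses the sign of $C$. Each retained cluster therefore supplies a nonreal pair at $\theta$ or at $\theta+1/2$. Averaging gives $2L\nu_L\ge2[2\epsilon-o(1)]q$. Since $L<2q$, we obtain $\nu_L\ge\epsilon-o(1)$, which proves Theorem 1(b). ∎

### S4. Every eigenvalue of the unidirectional ring

For $\tau=0$ we have $Q=\prod_j(E-V_j)$ and

$$|V_i-V_j|=\lambda\,|2\sin\pi(j-i)\alpha|\,|2\sin\pi(2\theta+(i+j)\alpha)|. \tag{S12}$$

Let $h$ be the smallest spacing of the $V_j$. We claim that, for finite $\beta$,

$$h\ge e^{-\Lambda_*L/2-o(L)},\qquad|Q'(V_i)|\ge\lambda^Le^{-\Lambda_*L/2-o(L)}. \tag{S13}$$

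The first bound follows from Eq. (S12), the hypothesis on $\theta$, and $\|n\alpha\|\ge e^{-\beta n-o(n)}$.

For $\theta=0$, the sine factors in $Q'(V_i)$ run over $2L+1$ consecutive integers, with the zero factor and two others omitted. Lemma 1 gives the second bound.

For nonresonant $\theta$, Lemma 1 bounds the product of the first sines below by $e^{-\beta L-o(L)}$. For the second sines, the smallest factor is at least $e^{-o(L)}$. It remains to bound the other close factors. Choose $q\le L<q'$ and $\epsilon>0$.

- If $\ln(q'/L)\le\epsilon q$, Lemma 1 bounds their product below by $e^{-\epsilon L-o(L)}$.
- Otherwise, each argument lies within $O(e^{-\epsilon q})$ of some $2\theta+n\alpha$ with $1\le n\le q$. Each of the $O(L/q)$ close factors is then at least $e^{-o(q)}$.

This proves Eq. (S13).

At $V_i\pm h/(2L)$ the polynomial $Q$ has opposite signs and modulus at least $h|Q'(V_i)|/(4L)$. For $\ln\lambda>\Lambda_*$ this exceeds $\eta$, so Eq. (2) has $L$ real solutions. If $\beta=0$, every zero satisfies Eq. (S4), and Sec. S2 gives Eq. (5). This proves Theorem 2(a).

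For part (b), take denominators along which $q^{-1}\ln(1/\delta)\to\beta$. For nonresonant $\theta$, fix $i$ with $V_i<-\lambda$ and pair it with $i+q$. For $\theta=0$, choose such an $i$ below $q/2$ and within $O(1)$ of it, and pair it with $q-i$. In both cases the two potentials are distinct, negative and $O(\delta)$ apart.

Adding a site with positive potential reverses the sign of $Q$ between these two values. Such sites occur with bounded gaps. We can therefore choose $L=q+O(1)$, respectively $L=q/2+O(1)$, so that the ring contains the pair and $Q$ is positive somewhere between the two values.

On that interval Eq. (S1) gives $|Q|\le\delta^2\lambda^Le^{o(L)}$, which tends to zero for $\ln\lambda<\Lambda_*$. Hence $Q-\eta$ has a negative local maximum. This is impossible for a polynomial with only real zeros. ∎

### S5. Eigenstates on the complex curve

**Factorization.** For $E\in\mathcal K$, the segment $E-[-R,R]$ lies in a half-plane at positive distance from zero. For any Hermitian chain of norm at most $R$, the reciprocal of a diagonal resolvent element is bounded and lies in that half-plane. This applies to $M$. It also applies to the numerator and denominator of $B$, after multiplication by $M(-x_L)$.

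The bounds on $M$ persist for $x$ in a thin complex strip, where the resolvent decays exponentially off the diagonal by the Combes–Thomas estimate. Consequently:

- the continued fraction converges exponentially;
- $\ln M=\sum_kf_ke^{2\pi ikx}$ has $|f_k|\le Ce^{-c|k|}$;
- $\ln M$ is Lipschitz in the real frequency, uniformly in the strip.

The Thouless formula gives $\operatorname{Re}f_0=\gamma$.

Backward induction gives

$$\prod_{i=j+1}^LM(x_i)=D(j,L+1)-\tau D(j,L)/M(x_{L+1}).$$

Moreover, $D(j,L+1)/D(j,L)=M(-x_L)+O(e^{-c(L-j)})$, and $D(0,L+1)/D(1,L+1)=M(x_1)+O(e^{-cL})$. Hence

$$Q=B^{-1}\prod_{i=1}^LM(x_i)\,[1+O(e^{-cL})]. \tag{S14}$$

By unique ergodicity, $L^{-1}\ln Q\to f_0$ locally uniformly. The derivative $f_0'=\int d\mathcal N(x)/(E-x)$ does not vanish on $\mathcal K$. So the eigenvalues approach $\Gamma$ and are locally labeled by consecutive integers $n$ through

$$\ln Q=\ln\eta_L+2\pi in. \tag{S15}$$

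As in Ref. [11], their density along $\Gamma$ is $L|f_0'|/2\pi$. Since $\gamma<0$ near $\Sigma$, the curve encloses $\Sigma$ and meets the real axis in finitely many points. By Gauss's law the density integrates to $L$. This justifies the statement about enlarging $\mathcal K$. For $\tau=0$, Eq. (S1) also excludes all eigenvalues near $\Sigma=[-R,R]$.

At an eigenvalue, use Eq. (3) between $0$ and $L+1$, with $u_0=\eta u_L$ and $u_{L+1}=\eta u_1$. Taking $j=1$ gives $|u_{L+1}|\le C|u_0|$.

The quantity $D(0,j)D(j,L+1)/D(0,L+1)$ is a diagonal resolvent element, so it is bounded. The second term of Eq. (3), divided by the first, is therefore at most $C\tau^{L+1-j}/|D(j,L+1)|^2$. Since $\gamma\to0$, this is $O(e^{-c(L-j)})$. Thus

$$u_j\propto\prod_{i=j+1}^LM(x_i)\,[1+O(e^{-c(L-j)})]. \tag{S16}$$

**Resonant harmonics.** At frequency $p/q$, the product $Z(x)=\prod_{j=1}^qM(x+jp/q)$ is a Floquet multiplier. It satisfies

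$$Z+\tau^q/Z=P_0-2\lambda^q\cos2\pi qx,\qquad|Z|=e^{q\gamma+o(q)}.$$

Put $w=\lambda^q/P_0$. Near $\Gamma$ both $\lambda^q$ and $\tau^q/|Z|$ are negligible compared with $|Z|$, so $|w|=\lambda^qe^{-q\gamma+o(q)}$. Since $d\ln Z/dP=(P^2-4\tau^q)^{-1/2}$,

$$\ln Z=c_0-2w\cos2\pi qx+o(|w|),\qquad c_0=\ln P_0+o(1), \tag{S17}$$

where $c_0$ does not depend on $x$.

The function $\ln Z-c_0$ remains analytic and bounded for $|e^{\pm2\pi iqx}|\le1/(4|w|)$. Its Fourier coefficients are $qf_{tq}$ at frequency $p/q$. Lipschitz continuity in the frequency then gives, at frequency $\alpha$,

$$|f_{tq}|\le C(4|w|)^{|t|}+C\delta e^{-c|t|q},\qquad t\ne0. \tag{S18}$$

**Proof of Theorem 3(a).** We solve for $\Phi$ by Fourier series, in the spirit of Sarnak's analysis of a one-sided exponential potential [20]. It suffices to show that $\sum_{k\ne0}|f_k|/\|k\alpha\|$ converges uniformly.

The terms with $\|k\alpha\|\ge1/(2|k|)$ are summable. By Legendre's theorem, every other $k$ has the form $tq$ with $\|k\alpha\|=|t|\delta$. By Eq. (S18), each large denominator contributes at most $C|w|/\delta+Ce^{-cq}$. This decays exponentially in $q$ when $\lambda<e^{-\beta}$ and $|\gamma|$ is small. Telescoping Eqs. (S16) and (S14) now gives Eqs. (7) and (8). ∎

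**Proof of Theorem 3(b).** Choose $b$ with $\ln(1/\lambda)<b<\beta$, denominators with $\delta\le e^{-bq}$, and $L=q'$. Then $L\delta\to1$. At eigenvalues in $\mathcal K$ we also have $q\delta=o(|w|)$ and $L|w|/q\ge L^{2c}$ for some $c>0$.

Lipschitz continuity and Eq. (S17) give

$$\sum_{i=j+1}^{j+q}\ln M(x_i)=c_0-2w\cos2\pi(j/L+y)+o(|w|), \tag{S19}$$

where $y=\pm q\theta$ according to the sign of $q\alpha-p$.

Sum this over consecutive blocks. Around the whole ring the cosine averages out, so Eqs. (2) and (S14) force $\operatorname{Re}c_0=o(|w|)$. Equation (S16) then gives

$$\ln|u_j|=\mathrm{const}+\frac{L\operatorname{Re}w}{\pi q}\sin2\pi(j/L+y)+o(L|w|/q),$$

with only the upper bound on the last $O(1)$ sites. This is Eq. (9) whenever $|\operatorname{Re}w|\ge\epsilon|w|$.

Finally, Eq. (S19) gives $(q/L)\ln Q=c_0+o(1)$. By Eq. (S15), $\arg w=-2\pi nq/L+o(1)$. Along any fixed arc of $\Gamma$, the label $n$ runs through a number of consecutive integers proportional to $L$. Since $q\to\infty$ and $q/L\to0$, the argument of $w$ is equidistributed. The condition on $\operatorname{Re}w$ therefore fails for a fraction $O(\epsilon)+o(1)$ of the eigenvalues. Letting $\epsilon\to0$ and enlarging $\mathcal K$, both slowly, completes the proof. ∎
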